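\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{The nonlinear stochastic heat equation with heavy-tailed noise\\ at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
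\maketitle

\begin{abstract}
We study the nonlinear stochastic heat equation in dimension $d\geq3$ when the L\'evy noise has the critical tail index $\al=1+2/d$. Suppose that the coefficient is positive and grows like $|x|^\ga$ with $0<\ga<1$. For every fixed noise strength, we prove that the solution divided by $(\log t)^{1/(\al(1-\ga))}$ has a universal limit law. Its large-scale limit as a field is the heat equation with additive stable noise, whose strength is enhanced by the factor $(\log t)^{\ga/(\al(1-\ga))}$. For a large class of sublinear coefficients, we also remove the small-jump cutoff from the critical stable noise after a logarithmic attenuation, at every value of the coupling constant. All limits are described by one nonlocal quasilinear equation for the effective jump intensity.
\end{abstract}

\section{Introduction}

Our subject is the nonlinear \emph{stochastic heat equation}
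\begin{equation}\label{SPDE}
\partial_tY(t,x)=\Delta Y(t,x)+\si(Y(t,x))\dot M(t,x),\qquad Y(0,x)=\psi(x),
\end{equation}
on $\R_+\times\R^d$, with a Lipschitz function $\si$, a bounded measurable function $\psi$ and a centered pure-jump L\'evy basis $M$. Following \cite{Walsh}, we read it as
\begin{equation}\label{mild}
Y(t,x)=(g(t,\cdot)*\psi)(x)+\int_0^t\int_{\R^d}g(t-s,x-y)\si(Y(s,y))\,M(\dd s,\dd y),
\end{equation}
where $g(t,x)=(4\pi t)^{-d/2}\exp(-|x|^2/(4t))$.

Saint Loubert Bi\'e \cite{SLB} solved \eqref{mild} when the L\'evy measure has a finite moment of a suitable order below $1+2/d$. Chong \cite{Chong} constructed solutions for heavy-tailed noises, among them the stable noises of index less than $1+2/d$, and bounded their moments for sublinear $\si$. Uniqueness for these stable noises was recently proved by Jim\'enez \cite{Jimenez}. The same restriction on the index appears in Mytnik's work on $\si(x)=x^\ga$ \cite{Mytnik}. Its origin is the identity
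\begin{equation}\label{crit}
g(t,x)^\al=\frac{\kappa}{t}\,g(t/\al,x),\qquad \al:=1+\frac2d,\quad \kappa:=\frac1{4\pi\al^{d/2}}.
\end{equation}
At the index $\al$, all scales contribute equally, and the integral in \eqref{mild} against $\al$-stable noise diverges even if $\si\equiv1$. For linear $\si$ and positive jumps, the approximations obtained by deleting small jumps then tend to zero \cite{BL,BCL}, and the corresponding lattice polymer is in very strong disorder \cite{Viveros}. We know of no limit theorem for the nonlinear equation at this index.

The closest earlier work concerns Gaussian noise in dimension two, which is critical in the same sense. There one mollifies the noise and attenuates it logarithmically. Log-normal limits for the linear equation were found in \cite{CSZ}. Dunlap and Gu \cite{DGu} discovered that, for nonlinear $\si$ with a small Lipschitz constant, the one-point limit is given by a forward-backward SDE. Dunlap and Graham \cite{DGr} replaced smallness by Lipschitz regularity of the associated decoupling flow. See \cite{Tao} for the fluctuations and \cite{CD} for correlated noise. These results on nonlinear equations rest on $L^2$-stability estimates. That route is not available here: moments of order $\al$ are infinite, and the usual stability estimate in $L^p$, $p<\al$, loses a power of the cutoff. Without attenuation, limit theorems for critical equations are rare. One example is the result of \cite{CMT} on the two-dimensional Burgers equation, which has an explicit invariant measure.

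We identify the behavior of \eqref{SPDE} at the critical index, with and without attenuation. In Theorem~\ref{fixed} the equation is fixed, the large jumps have tail index $\al$, and $\si>0$ grows like $|x|^\ga$ with $0<\ga<1$. We show that
\[
(\kappa\log t)^{-\frac1{\al(1-\ga)}}\,Y(t,x)
\]
converges in law as $t\to\infty$, and that the diffusively rescaled field, with a different power of the logarithm, converges to the solution of the additive stable heat equation. No smallness is assumed. The limits depend on $\si$ and on the L\'evy measure only through their asymptotics at infinity. Theorem~\ref{atten} treats the critical stable noise with a vanishing cutoff and a logarithmic attenuation. It holds at every coupling and allows coefficients with zeros.

From \cite{DGu,DGr} we take the idea of following a martingale along exponentially spaced scales, as well as the form of the limiting system. The proof of convergence is different, since we never compare two solutions of \eqref{SPDE}. Seen from a randomly placed point, the solution yields by compactness a weak solution of the forward-backward system, in the spirit of \cite{MZZ}. We then prove a uniqueness theorem for such weak solutions. Without attenuation the limiting system has more than one solution, and an induction over scales selects the right one.

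\section{Preliminaries}

Throughout, $d\geq3$, so that $\al=1+2/d\in(1,2)$. All filtrations satisfy the usual conditions. We write $\jp x=(1+x^2)^{1/2}$ and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The letters $c$ and $C$ stand for positive constants that need not be the same at each occurrence.

The noise is $M(\dd t,\dd x)=\int z\,(\mathfrak p-\mathfrak q)(\dd t,\dd x,\dd z)$, where $\mathfrak p$ is a Poisson random measure relative to a filtration $(\cF_t)$, with intensity $\mathfrak q=\dd t\,\dd x\,\la(\dd z)$. We always assume:
\begin{enumerate}
\item[M1.] $\int_{|z|\leq1}|z|^p\,\la(\dd z)<\infty$ for some $p<\al$.
\item[M2.] $z^\al\la((z,\infty))\to c_+/\al$ and $z^\al\la((-\infty,-z))\to c_-/\al$ as $z\to\infty$, where $c_\pm\in\R_+$ and $c_++c_->0$.
\end{enumerate}
Our coefficients grow at most like $|x|^\ga$ with $\ga\in(0,1)$. After enlarging $p$, we fix $b$ such that
\[
\max(1,\al\ga)<b<p<\al,\qquad\text{and put}\qquad w(x):=\jp x^b,\quad\theta:=\frac{\ga}{1-\ga}.
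\]
Then $\int|z|^p\,\la(\dd z)<\infty$. By \cite{SLB} or \cite[Theorem~3.1]{ChongV}, equation \eqref{mild} has a unique predictable solution that is bounded in $L^p$ on every set $[0,t_0]\times\R^d$. This is the solution we consider.

For $T\geq1$, let $M_T$ be the centered L\'evy basis with L\'evy measure $\la_T(A)=T^{1+d/2}\la(T^{d/2}A)$, and set $\ell:=\kappa\log T$. The field $Y(Tt,\sqrt Tx)$ solves \eqref{mild} with noise $M_T$ and initial condition $\psi(\sqrt T\,\cdot)$. Let
\[
\nu(\dd z):=(c_+1_{\{z>0\}}+c_-1_{\{z<0\}})|z|^{-1-\al}\,\dd z,
\]
and let $L$ and $S$ be the centered stable L\'evy basis and L\'evy process with L\'evy measure $\nu$.

\begin{Example}\label{ex}
If $\la$ is the restriction of $\nu$ to $\{|z|>1\}$, then $M_T$ is the critical stable noise $L$ without its compensated jumps of size at most $T^{-d/2}$.
\end{Example}

By M1 and M2, $\la_T(\{|z|>r\})\leq Cr^{-\al}$ for all $r>0$ and $T\geq1$. For predictable $K$ we have, uniformly in $T$,
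\begin{equation}\label{ineq}
\Big\|\int K\,\dd M_T\Big\|_p\leq C\Big(\E\iint|K|^\al\Big)^{1/\al},\qquad
\Big\|\int K\,\dd M_T\Big\|_p^p\leq CT^{d(\al-p)/2}\,\E\iint|K|^p.
\end{equation}
The second bound is the usual $L^p$-inequality for compensated Poisson integrals. The first follows by a classical truncation, cf.\ \cite{GM}. Put $a^\al=\E\iint|K|^\al$ and estimate the jumps with $|Kz|\leq a$ in $L^2$ and the others in $L^p$; both norms are at most $Ca$. We also use the inequality $\E|\sum\xi_j|^r\leq2\sum\E|\xi_j|^r$ for martingale differences and $r\in[1,2]$ from \cite{vBE}.

The generator of $S$ is
\[
\cL f(x)=\int\big(f(x+z)-f(x)-zf'(x)\big)\,\nu(\dd z).
\]
We denote its formal adjoint by $\cL^*$, its semigroup by $\cP_t$ and the continuous density of $S_t$ by $\mathsf p_t$. We need three facts.
\begin{enumerate}
\item[S1.] $\mathsf p_t(z)\leq Ct(t^{1/\al}+|z|)^{-1-\al}$. If $c_+>0$, then $\mathsf p_t(z)\geq ctz^{-1-\al}$ for $z\geq t^{1/\al}$.
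\item[S2.] If $|f''(x)|\leq\jp x^{b-2}$, then $\|\cL f\|_\infty\leq C$.
\item[S3.] If $|f^{(j)}(x)|\leq\jp x^{b-1-\al-j}$ for $j=0,1,2$, then $|\cL^*f(x)|\leq C\jp x^{-1-\al}$.
\end{enumerate}
For S1 see \cite{Zolotarev}. S2 holds because $|f'(x+z)-f'(x)|\leq C(|z|\wedge|z|^{b-1})$, and S3 follows by splitting the integral at $|z|=\jp x/2$. By S3, $\cL H$ is defined as a distribution whenever $|H|\leq Cw$.

Our limits are expressed through the equation
\begin{equation}\label{flow}
\partial_qH=H\cL H\quad\text{on }(0,1]\times\R,\qquad H(0,\cdot)=h,
\end{equation}
the stable counterpart of the decoupling flow of \cite{DGr}. Call $h$ \emph{regular} if it is smooth, bounded below by a positive constant, and equal outside a compact set to a constant or to a multiple of $w$. A \emph{regular solution} is a continuous function $H$ on $[0,1]\times\R$ with $c\leq H\leq Cw$ and $\sup_q\|\cL H(q,\cdot)\|_\infty<\infty$ that satisfies \eqref{flow} in the sense of distributions. Lemmas~\ref{reg} and~\ref{comp} show that each regular $h$ has exactly one regular solution $H^h$. Dividing \eqref{flow} by $H$ and integrating gives
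\begin{equation}\label{logform}
\log H^h(q,\cdot)-\log h=\cL\int_0^qH^h(s,\cdot)\,\dd s.
\end{equation}

Now let $h$ be merely continuous with $0\leq h\leq Cw$. Let $U(h)$ be the open set of points near which $\log h$ is integrable. Regular functions $h_k$ \emph{approximate} $h$ if $h_k\leq Cw$ uniformly in $k$, $h_k\to h$ pointwise, and $\log h_k\to\log h$ in $L^1_{\rm loc}(U(h))$. Smoothing $h+1/k$ and modifying it outside $[-k,k]$ gives such sequences. One can arrange either that $h_k\geq h+1/k$ or that each $h_k$ is bounded. By Lemma~\ref{limit}, the limit $H=\lim_kH^{h_k}$ exists and does not depend on the sequence. We call it the \emph{flow started from $h$}.

Finally, $\Xi$ will denote a solution of
\begin{equation}\label{SDE}
\dd\Xi_u=H(1-u,\Xi_{u-})^{1/\al}\,\dd S_u,\quad 0\leq u<1,\qquad\Xi_1=\Xi_{1-},
\end{equation}
that is constant from its first visit to $\R\setminus U(h)$ onwards. We understand \eqref{SDE} as the martingale problem for $H(1-u,\cdot)\cL$. Existence and uniqueness in law of $\Xi$ are part of the theorems below.

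\section{Main results}

We say that random fields $V_T$ converge to $V$ \emph{as fields} if the variables $\int V_T(t,x)\phi(x)\,\dd x$ converge jointly in law for any finitely many $t>0$ and $\phi\in C_c^\infty(\R^d)$. For a bounded deterministic function $a$, the solution of $\partial_tV=\Delta V+a\dot L$, $V(0,\cdot)=0$, is the generalized field that assigns to $(t,\phi)$ the variable $\int_0^t\int(g(t-s,\cdot)*\phi)(y)a(s,y)\,L(\dd s,\dd y)$. We use one of the following assumptions.
\begin{enumerate}
\item[A1.] $\si$ is Lipschitz and strictly positive, and $\si(x)/|x|^\ga\to k_\pm\in(0,\infty)$ as $x\to\pm\infty$.
\item[A2.] $\si$ is Lipschitz, $0\leq\si(x)\leq C\jp x^\ga$, and $\log\si$ is not integrable in any neighborhood of any zero of $\si$.
\end{enumerate}
The last condition in A2 holds if $\si$ has no zeros, and more generally if its zero set is the closure of an open set.

\begin{Theorem}\label{fixed}
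Assume M1, M2 and A1, and let $Y$ solve \eqref{mild}. Let $H$ be the flow started from
\begin{equation}\label{power}
h(x)=(k_+^\al1_{\{x>0\}}+k_-^\al1_{\{x<0\}})|x|^{\al\ga}.
\end{equation}
Then $H>0$ on $(0,1]\times\R$, and the following holds as $T\to\infty$.
\begin{enumerate}
\item For every $x\in\R^d$, $(\kappa\log T)^{-1/(\al(1-\ga))}\,Y(T,x)$ converges in law to $\Xi_1$, where $\Xi_0=0$. The limit is not constant.
\item The fields $(\kappa\log T)^{-\ga/(\al(1-\ga))}\,Y(Tt,\sqrt Tx)$ converge as fields to the solution of
\[
\partial_tV=\Delta V+H(1,0)^{1/\al}\dot L,\qquad V(0,\cdot)=0.
\]
\end{enumerate}
\end{Theorem}

The first exponent is the one for which the size $a$ of the solution satisfies the balance $a^\al\approx\si(a)^\al\log T$. In view of Example~\ref{ex}, the second theorem describes the removal of the cutoff from critical stable noise.

\begin{Theorem}\label{atten}
Assume M1, M2 and A2, and let $\beta>0$ be arbitrary. Let $Y_T$ solve \eqref{mild} with $M$ replaced by $\beta\ell^{-1/\al}M_T$. Put $\bar Y(t,\cdot)=g(t,\cdot)*\psi$, and let $H$ be the flow started from $h=(\beta\si)^\al$. Then the following holds as $T\to\infty$.
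\begin{enumerate}
\item Let $P$ be a random point of $(0,\infty)\times\R^d$ that has a density and is independent of the noise. Then $Y_T(P)$ converges in law to $\Xi_1$, where $\Xi_0$ has the law of $\bar Y(P)$. The same is true for every deterministic $P$ if $\si$ has no zeros, or if $c_-=0$, $\psi\geq0$ and $\{\si>0\}=(0,\infty)$.
\item The fields $\ell^{1/\al}(Y_T-\bar Y)$ converge as fields to the solution of
\[
\partial_tV=\Delta V+H(1,\bar Y(t,x))^{1/\al}\dot L,\qquad V(0,\cdot)=0.
\]
\end{enumerate}
\end{Theorem}

Here is the mechanism. Condition the solution at $(t,x)$ on the noise up to time $t-T^{-u}$. This gives a martingale $X_u$, and by \eqref{crit} its jump intensity $N_u$ is an average of $\si(Y)^\al$ over nearby points. If $(t,x)$ is chosen at random, these points are statistically indistinguishable from $(t,x)$ itself. In the limit, $N$ therefore becomes a martingale with terminal value $h(X_1)$. We first show that this property forces $N_u=H(1-u,X_u)$.

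We begin with \eqref{flow}. The lower bound on $\cL H$ in the next lemma is of B\'enilan--Crandall type \cite{BC}. The upper bound is a nonlinear maximum principle in the spirit of \cite{CV}.

\begin{Lemma}\label{reg}
Every regular $h\leq Kw$ has a regular solution $H$ with $\cL H\geq-1/q$ and $H\leq C_Kw$, where $C_K$ depends on $h$ only through $K$. If $h$ is bounded, then $H\geq h/(1+q\|\cL h\|_\infty)$.
\end{Lemma}

\begin{proof}
By reflection we may assume $c_+>0$. Let $\chi$ be smooth and nondecreasing, with $\chi(y)=y$ on $[0,1]$, $\chi(y)\leq y$, and $\chi$ constant on $[3,\infty)$. Put $m=n\chi(h/n)$. For bounded $h$ we have $m=h$ when $n$ is large, and otherwise $m$ is comparable to $w\wedge n$. Using S2 we find, uniformly in $n$,
\[
\|\cL m\|_\infty\leq A,\quad c\leq m\leq Kw,\quad m(x+z)\leq C(m(x)+|z|^b),
\]
and $m(x+z)\geq cm(x)$ for $|z|\leq\jp x/2$.

For $\delta\in(0,1]$ let $\cL_\delta=(\cP_\delta-I)/\delta=\delta^{-1}\int_0^\delta\cP_s\cL\,\dd s$. We solve the ordinary differential equation $\partial_qH=H\cL_\delta H$, $H(0)=m$, in the space of bounded uniformly continuous functions. The solution is positive. If $\bar H\geq0$ is a supersolution with $\bar H(0)\geq m$ and bounded $\cL_\delta\bar H$, then $D=H-\bar H$ satisfies $\partial_qD\leq H\cL_\delta D+D\cL_\delta\bar H$. Gronwall's lemma for $\|D_+\|_\infty$ gives $H\leq\bar H$. Subsolutions are treated in the same way.

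Let $w_R=R^bw(\cdot/R)$, with $R\geq1$ so large that $2K\|\cL w_R\|_\infty=2KR^{b-\al}\|\cL w\|_\infty\leq1$. Comparison gives existence on $[0,1]$ and
\begin{equation}\label{barrier}
\frac m{1+Aq}\leq H\leq\min\Big(\sup m,\ \frac{2Kw_R}{2-q}\Big)\leq Cm.
\end{equation}
Both $\partial_qH$ and $(1+Aq)\partial_qH+AH$ solve the linear equation $\partial_qB=H\cL_\delta B+(\cL_\delta H)B$, which preserves positivity. The second function is initially nonnegative. Hence
\begin{equation}\label{BC}
\cL_\delta H\geq-A/(1+Aq).
\end{equation}

It remains to bound $Z=\partial_qH/m$ from above. Fix $q$, put $Z^*=\sup_xZ(q,x)$, and suppose $Z^*\geq1$. At a point $x$ with $Z(q,x)\geq Z^*-\varepsilon$, where $\varepsilon<1$, the linear equation and \eqref{barrier} give
\begin{equation}\label{max}
\partial_qZ(q,x)\leq C(Z^*)^2+C_{\delta,n}\,\varepsilon-c\,\delta^{-1}\cP_\delta\big(m(Z^*-Z)\big)(x).
\end{equation}
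Put $\rho=c_1m(x)^{1/\al}$, with $c_1$ so small that $\rho\leq\jp x/2$. Note that $\rho\geq c$. Let $\zeta\geq0$ be a rescaled smooth bump equal to one on $[x-\rho,x+\rho]$. By S1, S3 and scaling, $|\cL_\delta^*\zeta(x+z)|\leq C\rho(\rho+|z|)^{-1-\al}$. Therefore
\[
\int\zeta\,\cL_\delta H=\int H\cL_\delta^*\zeta\leq C\int\frac{\rho\,(\rho^\al+|z|^b)}{(\rho+|z|)^{1+\al}}\,\dd z\leq C\rho.
\]
With \eqref{BC} this yields $\int_x^{x+\rho}Z_+\leq C_1\rho$. Put $r=4C_1\rho/Z^*$. If $8C_1\leq Z^*\leq c\delta^{-1/\al}$, then $\delta^{1/\al}\leq r\leq\rho/2$, and $Z\leq Z^*/2$ on at least half of $[x+r,x+2r]$. So by S1,
\[
\delta^{-1}\cP_\delta\big(m(Z^*-Z)\big)(x)\geq c\,m(x)Z^*r^{-\al}=c'(Z^*)^{1+\al}.
\]
Let $\varepsilon\to0$ in \eqref{max}. In this range of $Z^*$, its upper right derivative is at most $C(Z^*)^2-c(Z^*)^{1+\al}$. Since $\al>1$ and $Z^*(0)\leq A$, we conclude that $Z^*$, and hence $|\cL_\delta H|$, is bounded uniformly in $q$, $n$ and small $\delta$.

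Consequently $|\partial_qH|\leq Cw$, and $|\cP_tH-H|\leq Ct$ for $t\in\delta\mathbb N$. For $t$ in a compact subset of $(0,\infty)$, the functions $\cP_tH$ are locally equicontinuous. So $H$ converges locally uniformly along a sequence $\delta\to0$, $n\to\infty$, and $\cL_\delta H$ converges weak-$*$. The limit has all the asserted properties.
\end{proof}

A pair $(X,N)$ of c\`adl\`ag martingales on a closed subinterval of $[0,1]$ is called \emph{admissible} if $N\geq0$, $X$ is bounded in $L^b$, and
\[
f(X_u)-\int^uN_s\,\cL f(X_s)\,\dd s
\]
is a martingale for every $f\in C_b^2(\R)$. By \cite[Theorem~II.2.42]{JS}, this says that $X$ is purely discontinuous with jump compensator $N_s\,\dd s\,\nu(\dd z)$. In particular, the sum of two independent admissible pairs is admissible.

\begin{Lemma}\label{comp}
Let $H$ be a regular solution with datum $h$, and let $(X,N)$ be admissible on $[u,u']$. If $N_{u'}\leq h(X_{u'})$, then $N_u\leq H(u'-u,X_u)$. The same holds with both inequalities reversed. Moreover, regular solutions are unique, and $H^h$ is nondecreasing in $h$.
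\end{Lemma}

\begin{proof}
Let $H_\delta$ be the convolution of $H$ in $x$ with a smooth probability density $\varrho_\delta$ supported in $[-\delta,\delta]$. Then $H_\delta\in C^{1,2}$, and $\cL H_\delta$ is bounded uniformly in $\delta$. The error
\[
e_\delta(q,x):=(\partial_qH_\delta-H_\delta\cL H_\delta)(q,x)=\int\varrho_\delta(x-y)\big(H(q,y)-H_\delta(q,x)\big)\cL H(q,y)\,\dd y
\]
is bounded by $Cw(x)$ and tends to zero pointwise. Put
\[
D_s=N_s-H_\delta(u'-s,X_s),\qquad \Gamma_s=\exp\int_u^s\cL H_\delta(u'-r,X_r)\,\dd r.
\]
By It\^o's formula, $\Gamma_sD_s-\int_u^s\Gamma_re_\delta(u'-r,X_r)\,\dd r$ is a local martingale. It is of class (D), because $\Gamma$ is bounded and $\sup_sw(X_s)$ is integrable. Hence
\[
\E(D_u)_\pm\leq C\,\E(D_{u'})_\pm+C\,\E\int_u^{u'}|e_\delta(u'-r,X_r)|\,\dd r.
\]
Letting $\delta\to0$ proves the first two assertions.

For given $(q,x)$, the equation $\dd X_s=H(q-s,X_{s-})^{1/\al}\dd S_s$, $X_0=x$, has a continuous coefficient of sublinear growth. It therefore has a weak solution with finite moments of all orders below $\al$. (For bounded coefficients see \cite{Stroock}; the general case follows by truncation and the analogue of \eqref{ineq} for $S$.) It\^o's formula for $H_\delta$ and the limit $\delta\to0$ show that $N_s=H(q-s,X_s)$ is a martingale. Thus $(X,N)$ is admissible with $N_q=h(X_q)$. Comparing this pair with a second regular solution gives uniqueness and monotonicity.
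\end{proof}

The weighted estimate in part (iii) of the next proof adapts an argument known for fast diffusion equations \cite{HP,BV}.

\begin{Lemma}\label{limit}
Let $h$ be continuous with $0\leq h\leq Cw$. If $(h_k)$ approximates $h$, then $H^{h_k}$ converges locally uniformly on $(0,1]\times\R$. The limit $H\leq Cw$ does not depend on the sequence. We have $H(q,x)>0$ if $h(x)>0$, and $H(q,x)=0$ if $x\notin U(h)$.
\end{Lemma}

\begin{proof}
(i) Write $H_k=H^{h_k}$ and $\varphi(x)=\jp x^{b-1-\al}$. By S3, applied to smooth cutoffs of $\varphi$, we have $\int\varphi\,\cL H_k\leq C$. Since $\cL H_k\geq-1/q$, it follows that
\begin{equation}\label{L1}
\int\varphi\,|\cL H_k(q,\cdot)|\leq C/q.
\end{equation}
Now $H_k=\cP_1H_k-\int_0^1\cP_s\cL H_k\,\dd s$. By S1 and $\al>1$, the kernel $\mathsf k=\int_0^1\mathsf p_s\,\dd s$ is continuous and $O(\jp z^{-1-\al})$. Thus $x\mapsto\mathsf k(\cdot-x)/\varphi$ is continuous in the supremum norm, and \eqref{L1} gives local equicontinuity of $H_k$ in $x$. It also gives $\int|H_k(q,x)-H_k(q',x)|\jp x^{-1-\al}\,\dd x\leq C|\log(q/q')|$. So $(H_k)$ is equicontinuous on compact subsets of $(0,1]\times\R$.

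(ii) Let $x\notin U(h)$, and let $\zeta\in C_c^\infty(\R)$ satisfy $\zeta\geq0$ and $\zeta(x)>0$. By \eqref{logform} and Fatou's lemma,
\[
\int\zeta\log H_k(q,\cdot)\leq\int\zeta\log h_k+C_\zeta\to-\infty.
\]
The support of $\zeta$ can be arbitrarily small, so $H_k(q,x)\to0$ by equicontinuity.

(iii) Any two approximating sequences are dominated by a third one, obtained by smoothing their maximum and modifying it outside $[-k,k]$. So it suffices to consider approximating sequences $h_k'\geq h_k$ whose solutions have limits $H'\geq H$, and to show that $H'=H$. Fix $q$ and put $D=\int_0^q(H'-H)(s,\cdot)\,\dd s$. This function is continuous, nonnegative and zero outside $U(h)$. From \eqref{logform} and $\log(H_k'/H_k)\geq(H_k'-H_k)/H_k'$ we obtain
\begin{equation}\label{sub}
\cL D\geq c\,(H'-H)(q,\cdot)/w
\end{equation}
in the sense of distributions on $U(h)$.

We claim that \eqref{sub} holds on $\R$. Let $\Phi$ be smooth, convex, nondecreasing, Lipschitz and zero near $0$, and let $D_\delta=\varrho_\delta*D$. On any compact set and for small $\delta$, we have $\cL\Phi(D_\delta)\geq\Phi'(D_\delta)\cL D_\delta\geq0$, because $\Phi'(D_\delta)$ vanishes within distance $\delta$ of $\R\setminus U(h)$. Let $\delta\to0$ and then $\Phi(y)\uparrow y_+$. This shows that $\cL D$ is a nonnegative measure on $\R$. The right-hand side of \eqref{sub} vanishes outside $U(h)$, so the claim follows.

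Testing \eqref{sub} with cutoffs of $\varphi$ and using S3 gives
\[
\int(H'-H)(q,x)\jp x^{-1-\al}\,\dd x\leq C\int_0^q\int(H'-H)(s,x)\jp x^{-1-\al}\,\dd x\,\dd s.
\]
By Gronwall's lemma, $H'=H$.

(iv) Choose $h_k\geq h+1/k$. For $f\in C_c^\infty(\R)$ with $0\leq f\leq h$, the two previous lemmas give $H_k\geq H^{f+1/k}\geq f/(1+\|\cL f\|_\infty)$. Hence $H>0$ where $h>0$.
\end{proof}

We can now identify the weak solutions of the forward-backward system.

\begin{Proposition}\label{unique}
Let $h$ be as in Lemma~\ref{limit}, with flow $H$. Let $(X,N)$ be admissible on $[v,1]$ with $N_1=h(X_1)$. Assume that either
\begin{enumerate}
\item[(a)] $U(h)=\{h>0\}$, or
\item[(b)] $h$ is given by \eqref{power}, and $N_u\geq c(1-u)^\theta$ for all $u$ and some constant $c>0$.
\end{enumerate}
Then $N_u=H(1-u,X_u)$ for all $u\in[v,1)$ a.s.
\end{Proposition}

\begin{proof}
By right-continuity we may fix $u$. Lemma~\ref{comp} with approximations $h_k\geq h$ gives $N_u\leq H(1-u,X_u)$.

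For the converse we add an independent pair. Let $f\in C_c^\infty(\R)$ be nonnegative, with $f<h$ on its support. There is $r>0$ such that $f(x+y)\leq h(x)$ for all $x$ and $|y|\leq r$. Let $\tilde f\geq0$ be smooth, zero on $[-r/2,r/2]$, and equal to $\sup f$ outside $[-r,r]$. Then $f(x+y)\leq h(x)+\tilde f(y)$ for all $x,y$. For $\eta>0$, let $(X',N')$ be an independent admissible pair on $[u,1]$ with $X'_u=0$ and $N'_s=H^{\tilde f+\eta}(1-s,X'_s)$, as in the proof of Lemma~\ref{comp}. That lemma, applied to $(X+X',N+N')$, yields
\begin{equation}\label{double}
N_u+H^{\tilde f+\eta}(1-u,0)\geq H^{f+\eta}(1-u,X_u)\geq\frac{f(X_u)}{1+(1-u)\|\cL f\|_\infty}.
\end{equation}
Since $0\notin U(\tilde f)$, Lemma~\ref{limit} shows that $H^{\tilde f+\eta}(1-u,0)\to0$ as $\eta\to0$.

Choose such functions $f_k$ with $f_k\to h$ locally uniformly. In case (a), $f_k+\eta_k$ approximates $h$ for any $\eta_k\downarrow0$. If $\eta_k$ decreases fast enough, \eqref{double} gives $N_u\geq H(1-u,X_u)$.

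In case (b), let $\eta\to0$ in \eqref{double}, with $u$ replaced by $1-s$. We get
\[
N_{1-s}\geq f(X_{1-s})/(1+s\|\cL f\|_\infty).
\]
Take one such function $f_0$ with $f_0\geq h/2$ on $\{1\leq|x|\leq2\}$, and use $f=R^{\al\ga}f_0(\cdot/R)$ for $R\in2^{\mathbb Z}$. Since $\|\cL f\|_\infty=CR^{-\al(1-\ga)}$, we find $N_{1-s}\geq ch(X_{1-s})$ on the event $|X_{1-s}|^{\al(1-\ga)}\geq s$. On its complement, $h(X_{1-s})\leq Cs^\theta$. With the hypothesis on $N$, we obtain $N_{1-s}\geq c(h(X_{1-s})+s^\theta)$ for some $c\in(0,1]$.

Now pick $s_k\downarrow0$ with $s_k\|\cL f_k\|_\infty\leq1/k$. Then $N_{1-s_k}\geq j_k(X_{1-s_k})$, where
\[
j_k:=\max\big(c(h+s_k^\theta),\ f_k/(1+1/k)\big).
\]
As $\inf j_k>0$, there are bounded regular functions $h_k\leq j_k$ with $h_k\geq(1-1/k)j_k$ on $[-k,k]$. They approximate $h$ by dominated convergence, because $\log h$ is locally integrable. Lemmas~\ref{comp} and~\ref{limit} give $N_u\geq H^{h_k}(1-u-s_k,X_u)\to H(1-u,X_u)$.
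\end{proof}

The lower bound in (b) cannot be dropped, since $X\equiv N\equiv0$ is also an admissible pair with $N_1=h(X_1)$. The next lemma is an instance of the perturbation method of Stroock and Varadhan.

\begin{Lemma}\label{MP}
If $H>0$ on $(0,1]\times U(h)$, then the law of $\Xi$ is determined by that of $\Xi_0$.
\end{Lemma}

\begin{proof}
Write $\cL e^{i\xi x}=\Psi(\xi)e^{i\xi x}$. Then $|\Psi(\xi)|=C|\xi|^\al$ and $\operatorname{Re}\Psi\leq-c_0|\Psi|$ with $c_0\in(0,1]$. First consider the martingale problem for $a(u,x)\cL$, where $a$ is continuous and $|a-a_0|\leq c_0a_0/2$ for a constant $a_0>0$. The marginals $\mu_u$ of a solution satisfy
\[
\widehat{\mu_u}=e^{a_0u\Psi}\widehat{\mu_0}+\int_0^u\Psi e^{a_0(u-s)\Psi}\,\widehat{(a-a_0)\mu_s}\,\dd s.
\]
The first term lies in $L^2([0,1]\times\R)$ because $\al>1$. The kernel in the second has $L^1$-norm in time at most $1/(c_0a_0)$. Also $|\varrho_\delta*((a-a_0)\mu_s)|\leq\frac12c_0a_0\,\varrho_\delta*\mu_s$. By the theorems of Plancherel and Young, $\|\varrho_\delta*\mu\|_{L^2}\leq C+\frac12\|\varrho_\delta*\mu\|_{L^2}$. Thus $\mu\in L^2$, and the same estimate applied to a difference shows that the marginals are unique. This holds for every starting time and initial law, so the martingale problem is well posed.

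By localization \cite[Sections~4.4 and~4.6]{EK}, the law of $\Xi$ is determined up to the exit from any compact subset of $[0,1)\times U(h)$. Take an exhausting sequence of such sets. If the exit times have a limit smaller than one, quasi-left-continuity shows that $\Xi$ is then outside $U(h)$. It is constant afterwards by definition.
\end{proof}

We return to the heat equation and treat both theorems together. In each case we have fields
\begin{equation}\label{YT}
Y_T(t,x)=\bar Y_T(t,x)+\ell^{-1/\al}\int_0^t\int_{\R^d}g(t-s,x-y)\si_T(Y_T(s,y))\,M_T(\dd s,\dd y).
\end{equation}
In Theorem~\ref{atten}, $\si_T=\beta\si$ and $\bar Y_T=\bar Y$. In Theorem~\ref{fixed}, we put
\[
a_T=\ell^{(1+\theta)/\al},\qquad Y_T(t,x)=Y(Tt,\sqrt Tx)/a_T,\qquad\si_T(x)=a_T^{-\ga}\si(a_Tx),\qquad\bar Y=0,
\]
and rescale the filtration accordingly; then $|\bar Y_T|\leq C/a_T$. In both cases $0\leq\si_T(x)\leq C\jp x^\ga$, $\si_T^\al\to h$ locally uniformly, and $\bar Y_T\to\bar Y$ uniformly. For $P=(t,x)$, $r>0$ and $u\in[0,1]$, define
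\[
F_T(P):=\si_T(Y_T(P))^\al,\quad Y_T(P;r):=\E[Y_T(P)\mid\cF_{(t-r)_+}],\quad X_T(P,u):=Y_T(P;T^{-u}).
\]
From now on $t_0>1$ is arbitrary but fixed, and $T$ is large. In \eqref{YT} we call $t-s$ the \emph{lag}.

\begin{Lemma}\label{mom}
The following bounds hold uniformly in $T$ and in points $P=(t,x)$, $P'=(t',x')$ with $t,t'\leq t_0$.
\begin{enumerate}
\item $\|Y_T(P)\|_p\leq C$ and $\|F_T(P)\|_{p/b}\leq C$.
\item $\|Y_T(P;r)-Y_T(P;r')\|_p\leq C(|\log(r/r')|/\ell)^{1/\al}$ and $\|Y_T(P)-X_T(P,1)\|_p\leq C\ell^{-1/\al}$.
\item If $|t-t'|+|x-x'|^2\leq Kr$, then $\|Y_T(P;r)-Y_T(P';r)\|_p\leq C_K\ell^{-1/\al}+|\bar Y_T(P)-\bar Y_T(P')|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m=\sup_{t\leq t_0,x}\|Y_T(t,x)\|_p$, which is finite for each $T$. By \eqref{crit} and the first bound in \eqref{ineq}, lags between $r'$ and $r$ contribute at most $C(1+m)^\ga(|\log(r/r')|/\ell)^{1/\al}$ to the $L^p$-norm of \eqref{YT}. Since $\int_0^{1/T}\int g^p=CT^{-d(\al-p)/2}$, the second bound shows that lags below $1/T$ contribute at most $C(1+m)^\ga\ell^{-1/\al}$. Hence $m\leq C+C(1+m)^\ga$. As $\ga<1$, (1) and (2) follow.

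For (3), by \eqref{ineq} it suffices to bound the $L^\al(\R\times\R^d)$-norm of
\[
(s,y)\mapsto g(t-s,x-y)1_{\{s\leq t-r\}}-g(t'-s,x'-y)1_{\{s\leq t'-r\}}.
\]
This norm is invariant under parabolic scaling, so let $r=1$. Lags up to $2K+2$ contribute at most $C_K$. At a larger lag $\rho$, the mean value theorem bounds the spatial integral of the $\al$-th power by $C_K\rho^{-1-\al/2}$, which is integrable.
\end{proof}

The next lemma excludes the trivial pair in Theorem~\ref{fixed}. The trivial bound $F_T\geq c\ell^{-\theta}$ disappears in the limit, so it has to be improved scale by scale.

\begin{Lemma}\label{lower}
In the setting of Theorem~\ref{fixed} there is $c>0$ such that for every $u\in(0,1)$,
\[
\sup_{t\leq t_0,\,x}\PP\Big[\int_{[0,1]^{1+d}}\E\big[F_T(t+T^{-u}s,x+T^{-u/2}y)\mid\cF_t\big]\,\dd s\,\dd y<c(1-u)^\theta\Big]\to0.
\]
\end{Lemma}

\begin{proof}
We use the original variables and filtration, and consider times up to $(t_0+1)T$. The field $F=\si(Y)^\al$ satisfies $F\geq c_0\jp Y^{\al\ga}$ and $F(Tt,\sqrt Tx)=\ell^\theta F_T(t,x)$. In particular, $\|F\|_{p/b}\leq C\ell^\theta$. Let $A_\tau(s,x)$ be the average of $F$ over the box $[s,s+\tau]\times(x+[0,\sqrt\tau]^d)$. Put
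\[
\hat A_\tau(s,x)=\E[A_\tau(s,x)\mid\cF_s],\qquad\pi(\tau,n)=\sup_{s,x}\PP[\hat A_\tau(s,x)<n],
\]
where the supremum is over boxes in our time range. Let $\Lambda=(1-u)\log T$ and $K=16^\theta$. We claim that there are $c_*,\eta>0$, independent of $u$, such that for large $T$,
\begin{equation}\label{step}
\pi(\tau^4,Kn)\leq4\big(\pi(\tau,n)+\tau^{-\eta}\big)\qquad\text{if }e^{\sqrt\Lambda}\leq\tau\leq T^{1/4},\quad c_0\leq n\leq c_*(\log\tau)^\theta.
\end{equation}
In this range $\ell$ is smaller than any fixed power of $\tau$, and $a:=(n\log\tau)^{1/\al}$ is large.

(i) For a point $(t,y)$ with $t\geq\tau^3$, let
\[
J(t,y)=\int_{\tau^2}^{\tau^3}\int_{\R^d}\la\big(\{z:|z|\,g(r,y')\,\si(Y(t-r,y+y'))\geq a\}\big)\,\dd y'\,\dd r.
\]
This is the compensator of the number of jumps of size at least $a$ in the stochastic integral \eqref{mild} for $Y(t,y)$, at lags in $[\tau^2,\tau^3]$. We show that for some $c_1,\eta>0$,
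\begin{equation}\label{J}
\PP[J(t,y)<c_1]\leq2\pi(\tau,n)+\tau^{-\eta}.
\end{equation}
By M2, the integrand is at least $c\min(a^{-\al}g^\al F,1)\geq ca^{-\al}g^\al(F\wedge\tau)$. Replacing $F\wedge\tau$ by $F$ changes $\iint g^\al(F\wedge\tau)$ by at most $C\ell^{1+\theta p/b}\tau^{1-p/b}$ in $L^1$.

For an integer $j\in[\tau,\tau^2-1]$, consider the lags $r\in[j\tau,(j+1)\tau]$ and the points $y'\in[0,\lfloor\sqrt j\rfloor\sqrt\tau]^d$. There $g^\al\geq c(j\tau)^{-1-d/2}$, and the region consists of $\lfloor\sqrt j\rfloor^d$ boxes of scale $\tau$. If $B_j$ is the mean of $A_\tau$ over these boxes, then
\[
\iint g^\al F\geq c\sum_jB_j/j.
\]
The variables $B_j-\E[B_j\mid\cF_{t-(j+1)\tau}]$ are martingale differences as $j$ decreases. So replacing $A_\tau$ by $\hat A_\tau$ changes the sum by at most $C\ell^\theta\tau^{-(1-b/p)}$ in $L^{p/b}$. For small $\eta$, both errors are at most one outside an event of probability $\tau^{-\eta}$. By Markov's inequality, outside an event of probability $2\pi(\tau,n)$, the boxes with $\hat A_\tau\geq n$ carry at least half of the total weight $\sum_j1/j\geq\frac12\log\tau$. Outside both events, $J\geq ca^{-\al}(cn\log\tau-C)\geq c_1$. This proves \eqref{J}.

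(ii) Suppose that \eqref{step} fails. Then some event $\mathcal B=\{\hat A_{\tau^4}(s,x)<Kn\}\in\cF_s$ has probability greater than $4(\pi(\tau,n)+\tau^{-\eta})$. We work under $\PP'=\PP[\,\cdot\mid\mathcal B]$, which leaves the noise after time $s$ unchanged. Let $(t,y)$ be an independent uniform point in the concentric box with half the side lengths, and put
\[
\Delta=Y(t,y)-\E[Y(t,y)\mid\cF_{t-\tau^3}],
\]
where the conditional expectation is taken at fixed $(t,y)$.

For $r\leq\tau^3$ and $|y'|\leq\tau^2/4$, the point $(t-r,y+y')$ stays in the large box. Hence
\[
\E'F(t-r,y+y')\leq2^{d+1}\E'A_{\tau^4}(s,x)\leq Cn.
\]
For $|y'|>\tau^2/4$ we use $\E'F\leq C\ell^\theta\tau^\eta$; these $y'$ carry only a fraction $Ce^{-c\tau}$ of the mass of $g^\al(r,\cdot)$ and of $g^p(r,\cdot)$. Apply the first bound in \eqref{ineq} to lags in $[1,\tau^3]$ and the second to lags in $[0,1]$, both with $M_1=M$. We get
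\begin{equation}\label{Dup}
\|\Delta\|_{L^p(\PP')}\leq C(n\log\tau)^{1/\al}=Ca.
\end{equation}

On the other hand, for each fixed $(t,y)$, \eqref{J} gives $\PP'[J\geq c_1]\geq1/2$. Let $\omega$ be the $\PP'$-probability that one of the jumps compensated by $J$ occurs. Stopping at the first such jump gives $\omega\geq c_1(1/2-\omega)$, so $\omega\geq c$. If such a jump occurs, the martingale that starts from zero at time $t-\tau^3$ and ends in $\Delta$ reaches $a/2$ in absolute value. By Doob's inequality, $\E'|\Delta|\geq ca$.

Let $\epsilon\in\{-1,1\}$ be the sign of $\E[Y(t,y)\mid\cF_{t-\tau^3}]$. Then $\E'[\epsilon\Delta]=0$, so $\E'(\epsilon\Delta)_+\geq ca$. By \eqref{Dup} and H\"older's inequality, $\PP'[\epsilon\Delta\geq ca]\geq c$. On this event $|Y(t,y)|\geq ca$. Therefore
\[
Kn>\E'A_{\tau^4}(s,x)\geq c_2a^{\al\ga}=c_2(n\log\tau)^\ga.
\]
This is impossible for $n\leq c_*(\log\tau)^\theta$ if we set $c_*=(c_2/K)^{1/(1-\ga)}$. So \eqref{step} holds.

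(iii) Choose the integer $k$ with $\sqrt\Lambda/4<4^k\leq\sqrt\Lambda$. For $0\leq j\leq k$ define $\tau_j$ and $n_j$ by
\[
\log\tau_j=4^{j-k}\Lambda,\qquad n_j=\min\big(c_0K^j,\ c_*(\log\tau_j)^\theta\big).
\]
For large $T$ we have $n_0=c_0$, so $\pi(\tau_0,n_0)=0$. Also $n_{j+1}\leq Kn_j$. Iterating \eqref{step} gives $\pi(\tau_k,n_k)\leq4^{k+1}e^{-\eta\sqrt\Lambda}\to0$. Finally, $\tau_k=T^{1-u}$ and $n_k\geq c\Lambda^\theta=c'(1-u)^\theta\ell^\theta$.
\end{proof}

Next we compute the jump intensity of $X_T$. For $f\in C_b^2(\R)$ and $e>0$ let
\[
\mathcal A_ef(x)=e^{-\al}\int\big(f(x+ez)-f(x)-ezf'(x)\big)\,\la(\dd z).
\]
The part with $z>0$ equals $\int_0^\infty(f'(x+z)-f'(x))\,e^{-\al}\la((z/e,\infty))\,\dd z$, and the other part is analogous. By M2 and dominated convergence, $\mathcal A_ef$ is bounded uniformly in $e$ and converges uniformly to $\cL f$ as $e\to0$. The function $\cL f$ is uniformly continuous.

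For an integrand $K\geq0$, It\^o's formula for $f(\int K\,\dd M_T)$ has the compensator density $K^\al\mathcal A_{KT^{-d/2}}f$. In \eqref{YT}, at lag $r=T^{-u}$, we have $KT^{-d/2}\leq CT^{-(1-u)d/2}\si_T(Y_T)$. This tends to zero in probability for $u<1$. Moreover, $\kappa\,|\dd r|/(\ell r)=\dd u$. Let $\xi$ be an independent variable with density $g(1/\al,\cdot)$, and put
\[
P^u:=(t-T^{-u},\ x+T^{-u/2}\xi)\qquad\text{for }P=(t,x).
\]
By \eqref{crit} and the uniform integrability of $F_T$, we obtain for $0<u_1<u_2<1$ that
\begin{equation}\label{ito}
\E\big[G\big(f(X_T(P,u_2))-f(X_T(P,u_1))\big)\big]=\int_{u_1}^{u_2}\E\big[G\,\cL f(X_T(P,u))\,F_T(P^u)\big]\,\dd u+o(1).
\end{equation}
The error is uniform in $P\in[1/t_0,t_0]\times\R^d$ and in all $\cF_{t-T^{-u_1}}$-measurable $G$ with $|G|\leq1$.

Let $v\in[0,1)$. We call random points $P_T\in[1/t_0,t_0]\times\R^d$, independent of the noise, \emph{$v$-diffuse} if the total variation distance between the laws of $P_T$ and $P_T+(T^{-u}s,T^{-u/2}y)$ tends to zero for all $u>v$ and $(s,y)\in\R\times\R^d$. For example, a point with a fixed density is $0$-diffuse.

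\begin{Proposition}\label{equil}
Let $P_T=(t_T,x_T)$ be $v$-diffuse. Let $Z_T\in[-1,1]$ be $\cF_{s_T}$-measurable, where $s_T$ is deterministic and $s_T\leq(t_T-T^{-v})_+$ a.s. Every sequence $T\to\infty$ has a subsequence along which the finite-dimensional distributions of $(Z_T,(X_T(P_T,u))_{v\leq u\leq1})$ converge. Any limit $(Z,X)$ has a c\`adl\`ag version. If $(\cG_u)$ is its filtration and $N_u=\E[h(X_1)\mid\cG_u]$, then $(X,N)$ satisfies the hypotheses of Proposition~\ref{unique}. In particular, $N_u=H(1-u,X_u)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{mom}, the martingales $X_T(P_T,\cdot)$ are bounded and uniformly $1/\al$-H\"older in $L^p$. So subsequential limits exist. They are $L^p$-continuous martingales and thus have c\`adl\`ag versions.

Fix $v<u_1<u_2<1$. Let $G(P)$ be a bounded Lipschitz function of $Z_T$ and of finitely many $X_T(P,r_i)$ with $r_i\in[v,u_1]$. Let $G$ be the same function of $(Z,X)$. For $u\in[u_1,u_2]$ and $P=P_T$,
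\begin{align*}
\E\big[G(P)\cL f(X_T(P,u))F_T(P^u)\big]
&=\E\big[G(P^u)\cL f(X_T(P^u,u))F_T(P^u)\big]+o(1)\\
&=\E\big[G(P)\cL f(X_T(P,u))F_T(P)\big]+o(1)\\
&\to\E\big[G\,\cL f(X_u)\,h(X_1)\big]=\E\big[G\,\cL f(X_u)\,N_u\big].
\end{align*}
The first step uses Lemma~\ref{mom}(3) and the uniform Lipschitz continuity of $\bar Y_T$ at times bounded away from zero. The second uses diffuseness, and the third uses Lemma~\ref{mom}(2). All three use the uniform integrability of $F_T$. Inserting this in \eqref{ito} shows that $(X,N)$ is admissible. The endpoints of the interval and the passage to the right-continuous filtration are covered by $L^p$-continuity.

In the setting of Theorem~\ref{atten}, hypothesis (a) holds by A2. In the setting of Theorem~\ref{fixed}, let $P'=P+(T^{-u_1}s,T^{-u_1/2}y)$, with $(s,y)$ independent and uniform on $[0,1]^{1+d}$. For $G\geq0$, the same steps and Lemma~\ref{lower} give
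\[
\E[G\,h(X_1)]=\lim\E[G(P)F_T(P')]\geq c(1-u_1)^\theta\,\E[G].
\]
Hence (b) holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{fixed} and~\ref{atten}]
(i) \emph{Positivity of $H$.} We show that $H>0$ on $(0,1]\times U(h)$, so that Lemma~\ref{MP} applies. Under A2 this is contained in Lemma~\ref{limit}. Under A1 only $x=0$ remains. Proposition~\ref{equil} with $v=0$ gives a pair with $X_0=0$ and $H(1,0)=N_0\geq c$. For $a\in(0,1]$, the substitution $H\mapsto a^{-\al\ga}H(a^{\al(1-\ga)}q,ax)$ preserves \eqref{flow}. It also maps approximations of \eqref{power} by bounded functions to approximations of the same kind. By Lemma~\ref{limit} it leaves $H$ unchanged. Thus $H(q,0)=q^\theta H(1,0)>0$.

(ii) \emph{Random points.} Let $P$ have a density. By approximation in total variation, we may assume that its support is a compact subset of $(0,\infty)\times\R^d$. Apply Proposition~\ref{equil} with $v=0$. Any limit $X$ solves the martingale problem for $H(1-u,\cdot)\cL$, and $X_0$ has the law of $\bar Y(P)$ by Lemma~\ref{mom}(2). When $X$ visits $\R\setminus U(h)$, the nonnegative martingale $N$ is zero. It then stays zero, so $X$ stays constant. Hence $X$ has the law of $\Xi$, and $Y_T(P)\to\Xi_1$ in law by Lemma~\ref{mom}(2).

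(iii) \emph{Local averages.} Fix $v\in(0,1)$ and put $\rho=T^{-v}$. Let $(s,y)$ be an independent random vector with a density on $[1,2]\times\R^d$. For deterministic $P=(t,x)$ put $P'=(t-\rho s,x+\sqrt\rho\,y)$, and let $F_T^v(P)$ be the average of $F_T(P')$ over $(s,y)$. We claim that
\begin{equation}\label{local}
\sup_{P\in[1/t_0,t_0]\times\R^d}\big\|\E[F_T^v(P)\mid\cF_{t-3\rho}]-H(1-v,Y_T(P;3\rho))\big\|_1\to0.
\end{equation}
Indeed, let $P$ depend on $T$ in any way, and let $Z_T$ be the sign of the difference. The points $P'$ are $v$-diffuse (with a larger $t_0$), and Proposition~\ref{equil} applies with $s_T=t-3\rho$. By Lemma~\ref{mom}, $Y_T(P;3\rho)-X_T(P',v)\to0$ in $L^p$. Since $H\leq Cw$ and $b<p$, every subsequential limit of the norm equals $\E[Z(h(X_1)-H(1-v,X_v))]=0$.

(iv) \emph{Deterministic points.} Let $P$ be a fixed point in Theorem~\ref{atten}, and $P=(1,x/\sqrt T)$ in Theorem~\ref{fixed}. As before, $X_T(P,\cdot)$ has subsequential limits $X$, which are c\`adl\`ag, $L^p$-continuous martingales with the required initial value. Take $G(P)$ and $G$ as in the proof of Proposition~\ref{equil}, with $v=0$ and $Z_T=0$.

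On the right-hand side of \eqref{ito}, replace $u$ by $u-\log s/\log T$ and average over $s\in[1,2]$. This changes the integral by $o(1)$. With $\rho=T^{-u}$, the point $P^u$ becomes $(t-\rho s,x+\sqrt{\rho s}\,\xi)$, which is of the form considered in (iii). By Lemma~\ref{mom}(2), we may replace the argument of $\cL f$ by $Y_T(P;3\rho)$. For $u>u_1$ and large $T$, the variable $G(P)$ is $\cF_{t-3\rho}$-measurable. So \eqref{local} shows that the integrand converges to $\E[G\,\cL f(X_u)H(1-u,X_u)]$. Thus $X$ solves the martingale problem for $H(1-u,\cdot)\cL$.

If $U(h)=\R$, this identifies $X$ with $\Xi$. That case covers Theorem~\ref{atten}(1) for $\si$ without zeros, and Theorem~\ref{fixed}(1). In the latter, $\Xi_1$ is not constant because the martingale $\Xi$ has positive jump intensity.

In the remaining case $c_-=0$, $X_0\geq0$ and $U(h)=(0,\infty)$. Take $f\in C_b^2(\R)$ that vanishes on $[0,\infty)$ and is positive elsewhere. Then $H\cL f\equiv0$, so $\E f(X_u)=0$. Hence $X$ is a nonnegative martingale and is absorbed at zero. Again it has the law of $\Xi$.

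(v) \emph{A law of large numbers.} We show that for $k\in L^1([0,t_0]\times\R^d)$,
\begin{equation}\label{LLN}
\iint kF_T\to\iint k\,H(1,\bar Y)\qquad\text{in }L^1(\PP).
\end{equation}
Since $\E F_T$ is bounded, we may assume that $k$ is continuous with compact support in $(0,t_0)\times\R^d$. Fix $v\in(0,1)$. By continuity of translations in $L^1$, we may replace $F_T$ by $F_T^v$. Put
\[
D(t)=\int k(t,x)\big(F_T^v(t,x)-\E[F_T^v(t,x)\mid\cF_{t-3\rho}]\big)\,\dd x.
\]
For each $t$, the variables $D(t+3\rho j)$, $j\geq0$, are martingale differences that are bounded in $L^{p/b}$. Hence $\|\int D(t)\,\dd t\|_{p/b}\leq C\rho^{1-b/p}\to0$. By \eqref{local}, we may therefore replace $F_T^v(P)$ by $H(1-v,Y_T(P;3\rho))$. Finally, $\|Y_T(P;3\rho)-\bar Y(P)\|_p\leq Cv^{1/\al}+o(1)$ by Lemma~\ref{mom}(2). Letting $v\to0$ proves \eqref{LLN}.

(vi) \emph{Convergence as fields.} By the stochastic Fubini theorem, a linear combination of the variables $\ell^{1/\al}\int(Y_T-\bar Y_T)(t_i,x)\phi_i(x)\,\dd x$ has the form
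\[
I_T=\int k\,\si_T(Y_T)\,\dd M_T,
\]
where $k$ is deterministic, bounded and integrable on $[0,t_0]\times\R^d$. Let $\Psi_T(K)=\int(e^{iKz}-1-iKz)\,\la_T(\dd z)$. By the properties of $\mathcal A_e$, we have $|\Psi_T(K)|\leq C|K|^\al$, and $|K|^{-\al}|\Psi_T(K)-\Psi(K)|\to0$ as $|K|T^{-d/2}\to0$. Also $\Psi(k\si_T)=\Psi(k)\si_T^\al$. Uniform integrability and \eqref{LLN} thus give
\[
\Theta_T:=\iint\Psi_T(k\si_T(Y_T))\to\Theta:=\iint\Psi(k)H(1,\bar Y)\qquad\text{in }L^1(\PP).
\]
Stop the integrals defining $I_T$ and $\Theta_T$ when $\int_0^t\int|k|^\al F_T$ reaches $1+\iint|k|^\al H(1,\bar Y)$. By \eqref{LLN}, this happens with probability tending to zero. The stopped version of $\exp(iI_T-\Theta_T)$ is the terminal value of a bounded martingale with mean one. Hence $\E e^{iI_T}\to e^\Theta$, which equals $\E\exp(i\int kH(1,\bar Y)^{1/\al}\,\dd L)$. This proves Theorem~\ref{atten}(2).

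In Theorem~\ref{fixed} we have $\bar Y=0$ and
\[
\ell^{1/\al}(Y_T-\bar Y_T)(t,x)=\ell^{-\theta/\al}\,Y(Tt,\sqrt Tx)+O(\ell^{-\theta/\al}),
\]
so its second assertion follows as well.
\end{proof}

Two cases are not covered. Coefficients of linear growth are excluded by the moment bound in Lemma~\ref{mom}, and the exponents in Theorem~\ref{fixed} diverge as $\ga\uparrow1$. Theorem~\ref{atten} also leaves out zeros of $\si$ near which $\log\si$ is integrable. As \eqref{power} shows, the forward-backward system can have several solutions at such a zero, and a selection argument like Lemma~\ref{lower} would be needed.

\begin{thebibliography}{99}\small
\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{BC} P. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}. Johns Hopkins University Press, 1981.
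\bibitem{BCL} Q. Berger, C. Chong and H. Lacoin. The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency. \emph{Comm. Math. Phys.} 402, 2023.
\bibitem{BL} Q. Berger and H. Lacoin. The continuum directed polymer in L\'evy noise. \emph{J. \'Ec. polytech. Math.} 9, 2022.
\bibitem{BV} M. Bonforte and J. L. V\'azquez. Quantitative local and global a priori estimates for fractional nonlinear diffusion equations. \emph{Adv. Math.} 250, 2014.
\bibitem{CMT} G. Cannizzaro, Q. Moulard and F. Toninelli. Superdiffusive central limit theorem for the stochastic Burgers equation at the critical dimension. Preprint, 2025.
\bibitem{CSZ} F. Caravenna, R. Sun and N. Zygouras. Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{CD} B. Castillo and A. Dunlap. Two-dimensional semilinear stochastic heat equations with critical long-range correlations. arXiv:2610.26249.
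\bibitem{ChongV} C. Chong. L\'evy-driven Volterra equations in space and time. \emph{J. Theoret. Probab.} 30, 2017.
\bibitem{Chong} C. Chong. Stochastic PDEs with heavy-tailed noise. \emph{Stochastic Process. Appl.} 127, 2017.
\bibitem{CV} P. Constantin and V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.} 22, 2012.
\bibitem{DGr} A. Dunlap and C. Graham. Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality. arXiv:2308.11850.
\bibitem{DGu} A. Dunlap and Y. Gu. A forward-backward SDE from the 2D nonlinear stochastic heat equation. \emph{Ann. Probab.} 50, 2022.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{GM} E. Gin\'e and M. B. Marcus. The central limit theorem for stochastic integrals with respect to L\'evy processes. \emph{Ann. Probab.} 11, 1983.
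\bibitem{HP} M. A. Herrero and M. Pierre. The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.} 291, 1985.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.
\bibitem{Jimenez} J. J. Jim\'enez. Uniqueness for the multiplicative stochastic heat equation with L\'evy white noise on $\R^d$. arXiv:2612.33498.
\bibitem{MZZ} J. Ma, J. Zhang and Z. Zheng. Weak solutions for forward-backward SDEs: a martingale problem approach. \emph{Ann. Probab.} 36, 2008.
\bibitem{Mytnik} L. Mytnik. Stochastic partial differential equation driven by stable noise. \emph{Probab. Theory Related Fields} 123, 2002.
\bibitem{SLB} E. Saint Loubert Bi\'e. \'Etude d'une EDPS conduite par un bruit poissonnien. \emph{Probab. Theory Related Fields} 111, 1998.
\bibitem{Stroock} D. W. Stroock. Diffusion processes associated with L\'evy generators. \emph{Z. Wahrsch. Verw. Gebiete} 32, 1975.
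\bibitem{Tao} R. Tao. Gaussian fluctuations of a nonlinear stochastic heat equation in dimension two. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12, 2024.
\bibitem{Viveros} R. Viveros. Directed polymer in $\gamma$-stable random environments. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{Walsh} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{Lecture Notes in Math.} 1180. Springer, 1986.
\bibitem{Zolotarev} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.
\end{thebibliography}
\end{document}
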